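\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmNoNum}{Theorem}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\restrict}[2]{{#1}\vert_{#2}}

\begin{document}

\title[Gorenstein hierarchical models]{Cliques and minimal non-faces determine the Gorenstein hierarchical models}
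\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simplicial complex, together with a number of states at each vertex, defines a hierarchical log-linear model, and with it a toric ring and a lattice polytope of margins. It has been open, even for binary variables, when this ring is Gorenstein. Johnson and Sullivant also conjectured that the codegree of the polytope always equals the size $\omega$ of the largest marginal table.

We settle both questions. The Gorenstein models are classified for all complexes and all numbers of states: they are glued along faces from simplices and iterated cones over boundaries of binary simplices, all with marginal tables of the same size. The codegree conjecture is false. The codegree is always at most $\omega^{1.3}$, but it can exceed $\omega^{1.06}$ for arbitrarily large $\omega$.
\end{abstract}

\maketitle

\section{Introduction}
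\label{section:intro}

Much of the inference for a log-linear model takes place in its cone of sufficient statistics. The maximum likelihood estimate exists exactly when the observed statistic lies in the relative interior of this cone, and conditional tests are carried out on the fibers over its lattice points; see \cite{SullivantBook}. The interior lattice points also have an algebraic meaning: they span the canonical module of the normalized toric ring of the model. So it is natural to ask how early they appear, and when they are all generated by a single one. These are the questions of the codegree and of the Gorenstein property.

We consider them for hierarchical models. Such a model is given by a simplicial complex $\Delta$ on $[n]$ and by numbers of states $d_1,\dots,d_n\geq 2$, and its sufficient statistics are the margins of a $d_1\times\dots\times d_n$ table along the facets of $\Delta$. The \emph{weight} of a set $F\subseteq[n]$ is $w(F)=\prod_{i\in F}d_i$, and $\omega$ denotes the largest weight of a face. A vertex $i$ is \emph{binary} if $d_i=2$.

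Johnson and Sullivant \cite{JS} began the systematic study of both questions. They showed that all facets of a normal Gorenstein model have the same weight. They proved that this condition is sufficient for decomposable complexes, using a result of Dinu and Vodi\v{c}ka \cite{DV} on fiber products. They also deduced the answer for graphs with binary vertices from Ohsugi's classification of Gorenstein cut polytopes \cite{Ohsugi}. For general binary models they gave a conjectural classification. One difficulty is that their definition includes normality, and normal hierarchical models have not been classified, even in the binary case \cite{BS}.

Our main result is a classification for all $\Delta$ and all $d$, with no assumption of normality. By a \emph{clique} we mean a clique of the $1$-skeleton of $\Delta$.

\begin{thmNoNum}[Theorem~\ref{thm:main}]
The toric ring of a hierarchical model is Gorenstein if and only if the $1$-skeleton of $\Delta$ is chordal and every maximal clique $K$ is of one of two kinds:
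\begin{enumerate}[(i)]
\item $K$ is a face, and $w(K)=\omega$;
\item $K$ contains exactly one minimal non-face, this non-face consists of binary vertices and lies in no other maximal clique, and $w(K)=2\omega$.
\end{enumerate}
The same condition characterizes when the normalization is Gorenstein, and it implies that the ring is normal.
\end{thmNoNum}

The proof is in Section~\ref{section:theorems}. We do not need a description of the marginal cone in general. We show instead that its inequalities in the Gorenstein case have a very restricted form. This form is then tested against three inequalities, lifted from minimal non-faces and from small induced subcomplexes of links. The known results on graphs and on decomposable complexes follow as Corollaries~\ref{cor:flag} and~\ref{cor:graphs}. The ground field plays no role in the answer.

The \emph{codegree} of the marginal polytope $P$ is the least positive integer $N$ such that $NP$ has a lattice point in its relative interior. It is a lower bound for the smallest sample size at which the maximum likelihood estimate can exist. Johnson and Sullivant proved that $\codeg P\geq\omega$, with equality when the weight of every facet divides $\omega$, and they conjectured that equality always holds \cite[Section~3]{JS}. We show that it fails by a power of $\omega$.

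\begin{thmNoNum}[Proposition~\ref{prop:upper} and Theorem~\ref{thm:codegree}]
Every hierarchical model has $\codeg P\leq\omega^{1.3}$. There are models with all $d_i\in\{2,3\}$ and with $\omega$ arbitrarily large for which $\codeg P>\omega^{1.06}$.
\end{thmNoNum}

The upper bound is a construction, given in Section~\ref{section:constructing}. The lower bound is in Section~\ref{section:unattainable}, along with a counterexample in which $\Delta$ is a graph, and some open problems.

The following example shows what the main theorem says in two small cases.

\begin{ex}\label{ex:intro}
Let $\Delta$ have facets $123$, $124$, $134$, $234$ and $45$, with $d=(2,2,2,2,4)$. Then $\omega=8$. The maximal clique $1234$ is a minimal non-face of weight $16$, and the maximal clique $45$ is a face of weight $8$. The model is Gorenstein, although $\Delta$ is neither pure nor decomposable.

Now let $\Delta$ have facets $124$, $235$ and $136$, with all vertices binary. Again $\omega=8$, every facet has weight $8$, and the $1$-skeleton is chordal. But the maximal clique $123$ is a non-face of weight $8$ rather than $16$, so the model is not Gorenstein. The obstruction is the inequality
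\[
1-x_1-x_2-x_3+x_1x_2+x_1x_3+x_2x_3\geq 0\qquad (x_i\in\{0,1\}).
\]
Its left side has mean $1/4$. We will see that every irredundant primitive inequality of a Gorenstein model has mean $1/\omega$.
\end{ex}

\section{Toric rings of hierarchical models}
\label{section:models}

Throughout, every element of $[n]$ is a vertex of $\Delta$. (A variable that lies in no face does not affect the ring or the polytope.) Write $\cD=\prod_i\{0,\dots,d_i-1\}$ for the set of joint states, and $x_F$ for the restriction of $x\in\cD$ to $F\subseteq[n]$. Square brackets around a condition denote its indicator function. We write $\restrict{\Delta}{W}$ for the subcomplex induced on $W$, and $\link_\Delta(\sigma)=\{G: G\cap\sigma=\emptyset,\ G\cup\sigma\in\Delta\}$.

\begin{defn}
The matrix $M$ of the model has a column $a_x$ for each $x\in\cD$. It has a row for each facet $F$ of $\Delta$ and each state $s$ of $F$, namely the \emph{cell indicator} $x\mapsto[x_F=s]$. The convex hull, the cone and the group generated by the columns are denoted by $P$, $C$ and $\Lambda$. For a field $\Bbbk$, the \emph{toric ring} of the model is $R=\Bbbk[t^{a_x}:x\in\cD]$. Its normalization $\overline R$ is spanned by the monomials $t^b$ with $b\in C\cap\Lambda$.
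\end{defn}

Let $U$ be the row space of $M$. It consists of the functions on $\cD$ that are sums of functions of the form $h(x_F)$ with $F\in\Delta$. We identify $f\in U$ with the linear form on the column space that sends $a_x$ to $f(x)$. We write $\EE f$ for the mean of $f$ under the uniform distribution on $\cD$.

Membership in $U$ is detected by the usual analysis-of-variance decomposition. Let $E_i$ be the operator that averages a function over $x_i$, and put
\[
f_G=\prod_{i\in G}(1-E_i)\prod_{i\notin G}E_i\,f,\qquad\text{so that}\qquad f=\sum_{G\subseteq[n]}f_G .
\]
We call $G$ \emph{active} for $f$ if $f_G\neq0$. Since $f_G$ depends only on $x_G$, a function lies in $U$ if and only if all of its active sets are faces. If $f$ and $h$ depend on disjoint sets of variables, then the active sets of $fh$ are the unions of an active set of $f$ with an active set of $h$.

The next lemma is essentially contained in \cite[Section~3]{JS}; see also \cite{BS} for the binary case.

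\begin{lemma}\label{lemma:basis}
The group $\Lambda$ consists of all integer vectors in the column space of $M$. For each cell indicator $f$, there is a basis of $\Lambda$, consisting of columns of $M$, such that $f$ is $1$ on one basis vector and $0$ on all the others.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $z\in\cD$ whose support $\supp z=\{i:z_i\neq0\}$ is a face. For $z\in Z$ put $e_z(x)=[x_{\supp z}=z_{\supp z}]$. Each $e_z$ is a sum of rows of $M$, and these functions span $U$, because $[x_i=0]=1-\sum_{s\neq0}[x_i=s]$. The matrix $(e_z(z'))_{z,z'\in Z}$ is unitriangular when $Z$ is ordered by size of support. Hence the $a_z$ with $z\in Z$ form a basis of the column space. An integer vector $b$ in that space has all $e_z(b)\in\ZZ$, so it is an integer combination of the $a_z$.

Given $f=[x_F=s]$, rename the states so that no entry of $s$ is $0$. Since $F$ is a facet, exactly one $z\in Z$ has $z_F=s$.
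\end{proof}

\section{Canonical modules and height functions}
\label{section:heights}

Each codimension one face of $C$ has a \emph{height function}: the unique $f\in U$ that vanishes on that face, is nonnegative on $C$, and maps $\Lambda$ onto $\ZZ$. The height functions generate the extreme rays of the cone of nonnegative functions in $U$. By Lemma~\ref{lemma:basis}, every cell indicator is a height function.

Let $J\subseteq\overline R$ be the ideal spanned by the monomials whose exponents lie in the relative interior of $C$. The minimum of a height function $f$ on these exponents is $1$. To see this, take $b\in\Lambda$ with $f(b)=1$ and add a large multiple of the sum of the columns on which $f$ vanishes.

We use the following standard results.

\begin{theorem}[{\cite[Theorem~6.3.5, Propositions~3.6.11 and~3.6.12]{BH}}]\label{thm:canonical}
The ring $\overline R$ is Cohen--Macaulay with canonical module $J$, and it is Gorenstein if and only if $J$ is principal. If $R$ is Gorenstein, then $\Hom_R(\overline R,R)\cong J$ as $\overline R$-modules.
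\end{theorem}

In particular, $\overline R$ is Gorenstein if and only if some $v\in\Lambda$ has $f(v)=1$ for every height function $f$.

\section{From height functions to simplicial complexes}
\label{section:theorems}

\subsection{Functions of minimal mean}

We first describe the nonnegative integer-valued functions in $U$ whose mean is as small as possible. The result is an analogue, for arbitrary complexes and numbers of states, of the description of the minimum weight words of a Reed--Muller code \cite[Chapter~13]{MS}.

\begin{defn}
Fix $z\in\cD$ and disjoint nonempty sets $O_1,\dots,O_r\subseteq[n]$, each of which is a single vertex or consists of binary vertices. Consider the following operations on states: change $x_i$ arbitrarily, where $\{i\}$ is one of the $O_t$; or flip all the coordinates in one of the larger $O_t$. The set $B$ of states reachable from $z$ is a \emph{box}, and the $O_t$ are its \emph{moving sets}. A subset of $[n]$ is \emph{even} for $B$ if it meets every moving set in an even number of vertices.
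\end{defn}

The indicator function of a box is a product of functions of disjoint sets of variables. A fixed coordinate $i$ contributes the active sets $\emptyset$ and $\{i\}$, and a moving set contributes its subsets of even size. Therefore \emph{the active sets of the indicator of $B$ are exactly the even sets}.

\begin{lemma}\label{lemma:box}
Let $f\in U$ be nonzero, with values in the nonnegative integers. Then $\EE f\geq1/\omega$. If equality holds, then $f$ is the indicator function of a box, and every maximal active set of $f$ has weight $\omega$.
\end{lemma}

\begin{proof}
Let $F$ be an active set that is maximal under inclusion, and write $x=(x_F,y)$. By maximality, $\prod_{i\in F}(1-E_i)f=f_F\neq0$, and this function does not depend on $y$. So $f(\,\cdot\,,y)$ is nonzero for every $y$, which gives $\EE f\geq1/w(F)\geq1/\omega$.

Suppose equality holds. Then $w(F)=\omega$, and each $f(\,\cdot\,,y)$ is the indicator of a single state $\psi(y)$ of $F$. Hence
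\begin{equation}\label{eq:top}
f_F=\prod_{i\in F}\Bigl([x_i=\psi_i(y)]-\frac1{d_i}\Bigr)\qquad\text{for every }y.
\end{equation}
The left side determines each factor up to a scalar. If $d_i\geq3$, the functions $[x_i=s]-1/d_i$ are pairwise non-proportional, so $\psi_i$ is constant.

Now let $i\in F$ be binary. The $i$-th factor in \eqref{eq:top} is $\frac12(-1)^{x_i+\psi_i(y)}$, so
\[
\sum_{G:\ G\cap F=F\setminus\{i\}}f_G
=E_i\prod_{j\in F\setminus\{i\}}(1-E_j)f
=\bigl((-1)^{x_i}f_F\bigr)\cdot(-1)^{\psi_i(y)} .
\]
The first factor on the right is a function of $x_{F\setminus\{i\}}$ whose only active set is $F\setminus\{i\}$. Thus, if $H$ is active for $(-1)^{\psi_i}$, then $(F\setminus\{i\})\cup H$ is active for $f$. It is then a face, so $\frac\omega2 w(H)\leq\omega$, and $H$ is empty or a single binary vertex. We conclude that
\[
(-1)^{\psi_i(y)}=c_0+\sum_b c_b(-1)^{y_b},
\]
where $b$ runs over the binary vertices outside $F$. Flipping $y_b$ shows that each nonzero $c_b$ is $\pm1$, while $c_0^2+\sum_b c_b^2=1$. So $\psi_i$ is either constant, or equal modulo $2$ to $y_b$ plus a constant, for one binary vertex $b$.

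The support of $f$ is therefore a box. It has one moving set for each $b\notin F$, consisting of $b$ and those $i\in F$ for which $\psi_i$ depends on $y_b$.
\end{proof}

This lemma turns the Gorenstein property into a statement about the cone alone.

\begin{prop}\label{prop:reduction}
The following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is Gorenstein;
\item $\overline R$ is Gorenstein;
\item every height function has mean $1/\omega$.
\end{enumerate}
When they hold, $R=\overline R$ and every facet of $\Delta$ has weight $\omega$.
\end{prop}

\begin{proof}
Let $u=\frac{\omega}{\abs{\cD}}\sum_x a_x$. It lies in the relative interior of $C$, and $f(u)=\omega\,\EE f$ for all $f\in U$. For a vector in the column space, the sum of the entries belonging to a facet is the same for all facets. So if $v\in\Lambda$ has all entries equal to $1$, then all facets have weight $\omega$ and $v=u$.

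Assume (b), and let $v\in\Lambda$ have $f(v)=1$ for all height functions $f$. These include the cell indicators, so $v=u$, and (c) follows.

Assume (c). Applied to the cell indicators, it shows that all facets have weight $\omega$. So $u$ is the all-ones vector, which lies in $\Lambda$ by Lemma~\ref{lemma:basis}, and (b) follows. By Lemma~\ref{lemma:box}, every height function takes only the values $0$ and $1$ on $\cD$. Normality now follows by the usual argument for compressed polytopes (cf.~\cite{SullivantCompressed}). Namely, write a nonzero $b\in C\cap\Lambda$ as a nonnegative real combination of columns, and let $a_x$ occur with positive coefficient. For each height function $f$, either $f(b)=f(x)=0$ or $f(b)\geq1\geq f(x)$. Hence $b-a_x\in C\cap\Lambda$, and by induction on the degree $b$ is a sum of columns. Thus $R=\overline R$, and (a) holds too.

Finally, assume (a). The module $\Hom_R(\overline R,R)$ is the conductor $\mathfrak c=\{r\in R:r\overline R\subseteq R\}$, a nonzero monomial ideal of $\overline R$. By Theorem~\ref{thm:canonical}, $J=\zeta\mathfrak c$ for some $\zeta$ in the fraction field. Both ideals become the unit ideal once all monomials are inverted, so $\zeta$ is a unit of $\Bbbk[\Lambda]$. Hence $J=t^v\mathfrak c$ for some $v\in\Lambda$.

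Let $f$ be a cell indicator. Take the basis of Lemma~\ref{lemma:basis}, and let $m$ be the sum of the basis vectors on which $f$ vanishes. For $b\in C\cap\Lambda$, the coefficient of the remaining basis vector in $b$ is $f(b)\geq0$. So $b+km$ is a sum of columns for large $k$. As $\overline R$ is a finite $R$-module, $t^{km}\in\mathfrak c$ for large $k$. The minimum of $f$ on the exponents of $\mathfrak c$ is therefore $0$, and its minimum on the exponents of $J$ is $1$. This gives $f(v)=1$ for every cell indicator, so $v=u$. But then $t^v\in J$, so $1\in\mathfrak c$. Thus $R=\overline R$, and (b) holds.
\end{proof}

\subsection{The general case}

Suppose $R$ is Gorenstein, and let $g\in U$ be nonnegative with $g(0)>0$. Write $g$ as a positive combination of height functions, and pick one of them that is nonzero at $0$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lemma:box}, it is the indicator of a box $B$ with the following properties:
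\begin{equation}\label{eq:test}
0\in B,\qquad g>0\text{ on }B,\qquad\text{every even set is a face of }\Delta.
\end{equation}
Moreover, some even set has weight $\omega$. Since $0\in B$, the box contains the $0/1$ vector of every union of moving sets.

We apply this to three functions $g$. They come from the triangle, cycle and pentagonal inequalities of the cut polytope \cite{DL}, and are written in the variables $\xi_i=[x_i\neq0]$. We also need one observation about a family of disjoint sets: \emph{if neither $\{i\}$ nor $\{j\}$ is a member of the family, then $i$ and $j$ lie in a common set that meets every member evenly}. Indeed, if $i$ and $j$ lie in the same member, take $\{i,j\}$. Otherwise, add to $\{i,j\}$ one further element of each member that contains $i$ or $j$.

\begin{lemma}\label{lemma:nonface}
Suppose $R$ is Gorenstein, and let $N$ be a minimal non-face with $\abs N\geq3$. Then all vertices of $N$ are binary, and some clique contains both $N$ and a face of weight $\omega$.
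\end{lemma}

\begin{proof}
Let $T$ be any $3$-element subset of $N$, and put
\[
g=\prod_{i\in N}(1-\xi_i)+\prod_{i\in T}\xi_i\prod_{i\in N\setminus T}(1-\xi_i).
\]
The coefficient of $\prod_{i\in N}\xi_i$ is $(-1)^{\abs N}+(-1)^{\abs N-3}=0$, so $g\in U$. Take a box as in \eqref{eq:test}. Since $g>0$ on the box, a moving set that meets $N$ meets it exactly in $T$. Since $N$ is not a face, it is not even, so there is such a moving set. It has at least three elements, so the vertices of $T$ are binary. As $T$ was arbitrary, this proves the first claim.

Let $K$ be the set of vertices $i$ for which $\{i\}$ is not a moving set. By the observation above, $K$ is a clique. It contains $N$. It also contains every even set, and one of these is a face of weight $\omega$.
\end{proof}

\begin{lemma}\label{lemma:links}
Suppose $R$ is Gorenstein, and let $\Gamma$ be an induced subcomplex of $\link_\Delta(\sigma)$, where $\sigma$ is a face, possibly empty. Then $\Gamma$ is neither
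\begin{enumerate}[(a)]
\item a cycle of length at least $4$, nor
\item a complex on four vertices with all six edges and at most two triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of $\Gamma$. Let $h$ be a nonnegative function on $\{0,1\}^W$ with $h(0)>0$ that is a sum of functions of faces of $\Gamma$. Then $g=[x_\sigma=0]\,h(\xi_W)$ lies in $U$. Take a box as in \eqref{eq:test}. Its moving sets are disjoint from $\sigma$, because $g>0$ on the box. Call their nonempty intersections with $W$ the \emph{traces}. Then:
\begin{itemize}
\item $h$ is positive at the $0/1$ vector of every union of traces;
\item a subset $G\subseteq W$ that meets every trace evenly is a face of $\Gamma$, since $G\cup\sigma$ is even.
\end{itemize}

(a) Choose a set $E$ of three edges of the cycle. Say that an edge $ij$ is \emph{violated} by $\xi$ if $\xi_i+\xi_j\not\equiv[ij\in E]\pmod 2$. The number of violated edges is always odd. Let $h$ be this number minus $1$, so that $h\geq0$ and $h(0)=2$. The vertices of $W$ that are not singleton traces are pairwise adjacent in $\Gamma$, so they all lie in one edge $ij$. Set $\xi_i=\xi_j=0$. Going the long way around the cycle from $i$ to $j$, choose the other coordinates so that no edge before the last one is violated. Then at most two edges of the cycle are violated, hence exactly one. So $h$ vanishes at a union of traces, a contradiction.

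(b) Let $h=(s-1)(s-2)$, where $s=\sum_{i\in W}\xi_i$. This is a sum of functions of edges, it is nonnegative, and $h(0)=2$. Every trace has at least three elements, so there is at most one trace. Since $W\notin\Gamma$, there is a trace of odd size, hence of size three. The three triples containing the remaining vertex meet it evenly, so they are triangles of $\Gamma$. This is a contradiction.
\end{proof}

The last ingredient is purely combinatorial.

\begin{lemma}\label{lemma:structure}
Suppose that no link of $\Delta$ has an induced subcomplex of type {\rm(a)} or {\rm(b)} in Lemma~\ref{lemma:links}. Then the $1$-skeleton of $\Delta$ is chordal, every clique contains at most one minimal non-face, and no minimal non-face lies in two maximal cliques.
\end{lemma}

\begin{proof}
Chordality is the case $\sigma=\emptyset$ of (a). Note that a minimal non-face inside a clique has at least three elements.

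Suppose that some clique contains two minimal non-faces, and let $V$ be a smallest such clique. Let $N_1,\dots,N_r$ be the minimal non-faces in $V$. By minimality, any two of them have union $V$. So the sets $M_j=V\setminus N_j$ are pairwise disjoint, and they are nonempty. A set $G\subseteq V$ is a non-face exactly when $V\setminus G$ lies in some $M_j$. Consequently, if $W\subseteq V$ lies in no $M_j$, then $\sigma=V\setminus W$ is a face and
\[
\restrict{\link_\Delta(\sigma)}{W}=\{G\subseteq W:\ W\setminus G\text{ lies in no }M_j\}.
\]
If two of the $M_j$ have at least two elements, let $W$ consist of two elements from each. The displayed complex is then a $4$-cycle. Otherwise we may assume that $\abs{M_j}=1$ for $j\geq2$. Let $W$ consist of one element of $M_1$ and three elements of $N_1$, including the element of $M_2$. No two elements of $W$ lie in the same $M_j$, so the displayed complex has all six edges. At least two triangles are missing, so it is of type (b). Both cases contradict the hypothesis.

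Finally, suppose that a minimal non-face $N$ lies in two maximal cliques $K$ and $K'$. Choose non-adjacent vertices $a\in K$ and $b\in K'$; they lie outside $N$. Choose distinct $i,j\in N$ and put $\sigma=N\setminus\{i,j\}$. We have just shown that $N$ is the only minimal non-face in $K$, and likewise in $K'$. So $ia$, $aj$, $jb$ and $bi$ are edges of $\link_\Delta(\sigma)$, while $ij$ and $ab$ are not. This is an induced $4$-cycle, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
The ring $R$ is Gorenstein if and only if the $1$-skeleton of $\Delta$ is chordal and every maximal clique $K$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $K$ is a face, and $w(K)=\omega$;
\item $K$ contains exactly one minimal non-face $N$, the vertices of $N$ are binary, no other maximal clique contains $N$, and $w(K)=2\omega$.
\end{enumerate}
The same condition is equivalent to $\overline R$ being Gorenstein, and it implies that $R=\overline R$.
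\end{theorem}

\begin{proof}
The last sentence follows from the first by Proposition~\ref{prop:reduction}.

Suppose $R$ is Gorenstein. By Lemma~\ref{lemma:links}, the conclusions of Lemma~\ref{lemma:structure} hold. Let $K$ be a maximal clique. If $K$ is a face, then it is a facet, and $w(K)=\omega$ by Proposition~\ref{prop:reduction}. Otherwise $K$ contains exactly one minimal non-face $N$, and is the only maximal clique containing $N$. By Lemma~\ref{lemma:nonface}, the vertices of $N$ are binary and $K$ contains a face of weight $\omega$. The maximal faces inside $K$ are the sets $K\setminus\{i\}$ with $i\in N$, and each has weight $w(K)/2$. Hence $w(K)=2\omega$.

Conversely, suppose the condition holds. We claim that every nonnegative $g\in U$ is a nonnegative combination of $0/1$-valued functions in $U$ of mean $1/\omega$. The claim suffices. A height function spans an extreme ray, so it is a multiple of one of these functions, and hence equal to it. Proposition~\ref{prop:reduction} then applies.

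We first split $g$ along the cliques, as is usual for reducible models \cite{HoSu}. Since the $1$-skeleton is chordal, its maximal cliques can be ordered $K_1,\dots,K_m$ so that, for $j>1$, the set $S_j=K_j\cap(K_1\cup\dots\cup K_{j-1})$ lies in some $K_i$ with $i<j$ \cite[Chapter~2]{Lauritzen}. Each $S_j$ lies in two maximal cliques, so by (i) and (ii) it is a face. Write $g=g_1+\dots+g_m$, where $g_j$ is a sum of functions of faces contained in $K_j$. If $m>1$, let $\mu(x_{S_m})$ be the minimum of $g_m$ over the coordinates in $K_m\setminus S_m$. These coordinates occur in no other $g_j$. So both $g_m-\mu$ and $g_1+\dots+g_{m-1}+\mu$ are nonnegative, and $\mu$ can be absorbed into an earlier $g_i$. Repeating this, we may assume that every $g_j$ is nonnegative.

If $K=K_j$ satisfies (i), then $g_j$ is a nonnegative combination of the functions $[x_K=s]$, which have mean $1/\omega$. Suppose $K$ satisfies (ii). A function of $x_K$ lies in $U$ exactly when it has no active set containing $N$. This says that, for each fixed state of $K\setminus N$, its sum over the states of $N$ of even parity equals its sum over those of odd parity. Therefore $g_j$ is a nonnegative combination of functions $[x_K=s]+[x_K=s']$, where $s$ and $s'$ agree on $K\setminus N$ and have opposite parity on $N$. These lie in $U$ and have mean $2/w(K)=1/\omega$. This proves the claim.
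\end{proof}

In geometric terms, $\restrict{\Delta}{K}$ in case (ii) is an iterated cone over the boundary of the simplex $N$. The proof shows that $\Delta$ is obtained by gluing such pieces, and simplices, along faces.

\subsection{Graphical models and graphs}

Recall that $\Delta$ is \emph{decomposable} if it is the clique complex of a chordal graph. Clique complexes of arbitrary graphs give the graphical models.

\begin{cor}\label{cor:flag}
Suppose that $\Delta$ is a clique complex, or that at most two vertices are binary. Then $R$ is Gorenstein if and only if $\Delta$ is decomposable and all facets have the same weight.
\end{cor}

\begin{proof}
Case (ii) of Theorem~\ref{thm:main} requires a minimal non-face consisting of at least three binary vertices, so it cannot occur.
\end{proof}

\begin{cor}\label{cor:graphs}
Suppose that $\dim\Delta\leq1$. Then $R$ is Gorenstein if and only if all facets have the same weight $\omega$, and either $\Delta$ is a forest, or $\omega=4$ and $\Delta$ is a chordal graph containing no $K_4$.
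\end{cor}

\begin{proof}
Every triangle of the graph is a minimal non-face. So a maximal clique in case (ii) is a triangle of binary vertices, and then $2\omega=8$.
\end{proof}

These contain the classifications of decomposable models and of binary graph models in \cite[Section~4]{JS}.

\section{Constructing interior points}
\label{section:constructing}

We turn to the codegree. A point lies in the relative interior of $P$ if and only if it is the vector of margins of a strictly positive probability distribution on $\cD$. So $NP$ has an interior lattice point if and only if there is a strictly positive distribution for which
\begin{equation}\label{eq:integral}
N\cdot\Pr(x_F=s)\in\ZZ_{>0}\qquad\text{for all faces $F$ and all states $s$ of $F$.}
\end{equation}
The uniform distribution has this property for $N=\omega$ when all facet weights divide $\omega$, as observed in \cite{JS}. In general we can round each $d_i$ up to a power of $2$.

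\begin{prop}\label{prop:upper}
For every hierarchical model,
\[
\codeg P\leq\min\bigl\{2^{\dim\Delta+1}\omega,\ \omega^{\log_5 8}\bigr\}\leq\omega^{1.3}.
\]
\end{prop}

\begin{proof}
Let $k_i=\lceil\log_2d_i\rceil$. Let the $x_i$ be independent, with $x_i$ the image of a uniformly random element of a $2^{k_i}$-element set under a surjection onto $\{0,\dots,d_i-1\}$. Then \eqref{eq:integral} holds with $N=\max_{F\in\Delta}\prod_{i\in F}2^{k_i}$. It remains to note that $2^{k_i}<2d_i$ and $2^{k_i}\leq d_i^{\log_58}$. The second inequality is checked directly for $d_i=2,3,5,9$, which covers all $d_i\leq16$. For $d_i>16$ it follows from $2d_i\leq d_i^{5/4}$.
\end{proof}

\section{Unattainable margins and open problems}
\label{section:unattainable}

The equality $\codeg P=\omega$ already fails for a graph.

\begin{ex}\label{ex:graph}
Let $\Delta$ be the graph with $28$ pairwise adjacent vertices $a_1,\dots,a_{28}$ having $6$ states each, a vertex $b$ with $4$ states adjacent to all of them, and a vertex $c$ with $9$ states adjacent only to $b$. Then $\omega=36$.

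Suppose that \eqref{eq:integral} holds with $N=36$. The margins of weight $36$ must be uniform. So the $x_{a_i}$ are uniform and pairwise independent, and $x_b$ is uniform. The function $Z=[x_b=0]-\frac14$ has squared $L^2$-norm $\frac3{16}=\frac{27}{144}$. Each probability $\Pr(x_b=0\mid x_{a_i}=s)$ is a multiple of $\frac16$, so it differs from $\frac14$ by at least $\frac1{12}$. Hence the projection of $Z$ onto the mean-zero functions of $x_{a_i}$ has squared norm at least $\frac1{144}$. These $28$ subspaces are pairwise orthogonal, which contradicts Bessel's inequality. Therefore $\codeg P>36$.
\end{ex}

By Proposition~\ref{prop:upper}, a large ratio requires complexes of large dimension. Let $\omega\geq16$ be a power of $2$. Let $\Delta_{\omega,n}$ have $n$ vertices with two states and $n$ vertices with three states, and let its faces be all sets of weight at most $\omega$. For large $n$, its largest face weight is $\omega$.

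We first replace the many variables by a single measure. This is a finite form of the theorems of de Finetti and Ryll-Nardzewski on exchangeable sequences \cite{Kallenberg}, and we include the short proof. Let $\Sigma$ be the set of pairs of probability vectors $p=(p_0,p_1)$ and $q=(q_0,q_1,q_2)$. Call a pair $(a,b)$ of nonnegative integers \emph{admissible} if $2^a3^b\leq\omega$.

\begin{lemma}\label{lemma:finetti}
Fix $\omega$ and $N$, and suppose that \eqref{eq:integral} can be satisfied on $\Delta_{\omega,n}$ for infinitely many $n$. Then there is a probability measure $\nu$ on $\Sigma$ such that $N\int p^\alpha q^\beta\,d\nu$ is a positive integer whenever $(\abs\alpha,\abs\beta)$ is admissible.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be binary and ternary random variables satisfying \eqref{eq:integral}, and let $k=\log_2\omega$. Color each $k$-subset $\{i_1<\dots<i_k\}$ of $[n]$ by the list of the laws of
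\begin{equation}\label{eq:tuple}
(X_{i_1},\dots,X_{i_a},Y_{i_{a+1}},\dots,Y_{i_{a+b}}),\qquad (a,b)\text{ admissible}.
\end{equation}
By \eqref{eq:integral}, the number of colors is bounded independently of $n$. By Ramsey's theorem, some fixed color occurs on arbitrarily large monochromatic sets. Discard the last $k$ elements of such a set. For every $m$ we obtain variables indexed by $[km]$ for which the law $\pi_{a,b}$ of \eqref{eq:tuple} depends neither on the increasing sequence of indices nor on $m$.

Divide $[km]$ into $k$ consecutive blocks of size $m$. Let $p^{(s)}$ and $q^{(s)}$ be the empirical distributions of the $X_i$ and of the $Y_i$ in block $s$. The pairs $(2,0)$ and $(0,2)$ are admissible. So $\Pr(X_i=X_j=c)$ is the same for all $i\neq j$, and expanding the square shows that $(p^{(s)}_c-p^{(1)}_c)^2$ has expectation at most $2/m$. The same holds for $q$.

For a state $(c_1,\dots,c_{a+b})$, the number $\pi_{a,b}(c_1,\dots,c_{a+b})$ is exactly the expectation of $\prod_{s\leq a}p^{(s)}_{c_s}\prod_{a<s\leq a+b}q^{(s)}_{c_s}$. If $\nu_m$ is the law of $(p^{(1)},q^{(1)})$, it follows that
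\[
\Bigl\lvert\,\pi_{a,b}(c_1,\dots,c_{a+b})-\int\prod_{s\leq a}p_{c_s}\prod_{a<s\leq a+b}q_{c_s}\,d\nu_m\Bigr\rvert\leq k\sqrt{2/m}.
\]
Since $\Sigma$ is compact, the $\nu_m$ have a weak limit point $\nu$. It has the required property.
\end{proof}

We now use nonnegative integer polynomials of small supremum norm to locate the mass of $\nu$. The device goes back to Gelfond and Schnirelman; see \cite[Chapter~10]{Montgomery}.

\begin{theorem}\label{thm:codegree}
If $\omega$ is a sufficiently large power of $2$, and $n$ is sufficiently large in terms of $\omega$, then the marginal polytope of $\Delta_{\omega,n}$ has codegree greater than $\omega^{1.06}$.
\end{theorem}

\begin{proof}
Suppose that, for a given large $\omega$, the conclusion fails for infinitely many $n$. Then Lemma~\ref{lemma:finetti} applies for some $N\leq\omega^{1.06}$. So $N\int\Phi\,d\nu\in\ZZ$ for every integer polynomial $\Phi$ that is bihomogeneous in $(p,q)$ of admissible bidegree. In particular,
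\begin{equation}\label{eq:vanish}
\text{if such a $\Phi$ satisfies $0\leq\Phi<1/N$ on $\Sigma$, then $\Phi=0$ almost everywhere.}
\end{equation}

Put $A=p_0p_1$ and $Q=q_0q_1q_2$. For $\{i,j,l\}=\{0,1,2\}$ define
\[
\phi=(p_0p_1)^4(p_0-p_1)^2,\qquad \psi_{ij}=(q_iq_j)^4(q_i-q_j)^2q_l^5 .
\]
On $\Sigma$ we have $\phi=A^4(1-4A)\leq5^{-5}$, the maximum being at $A=1/5$. Applying this bound to $(q_i,q_j)/s$, where $s=q_i+q_j$, gives
\[
0\leq\psi_{ij}\leq5^{-5}s^{10}(1-s)^5\leq5^{-5}(4/27)^5=(4/135)^5 .
\]
Choose $k$ and $\ell$ as large as possible so that $(10k,3)$ and $(2,15\ell)$ are admissible. Then $2^{10k}$ and $3^{15\ell}$ are at least a constant times $\omega$. Since $\log_45>1.16$ and $\log_{27}(135/4)>1.067$, we obtain
\[
\phi^kQ\leq5^{-5k}=O(\omega^{-1.16}),\qquad \psi_{ij}^\ell A\leq(4/135)^{5\ell}=O(\omega^{-1.067}),
\]
with absolute implied constants. For large $\omega$, both bounds are less than $1/N$. By \eqref{eq:vanish}, almost every point with $AQ>0$ has $p_0=p_1$ and $q_0=q_1=q_2$.

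Let $\lambda$ be the mass of $\nu$ at this central point. For $a,b\geq1$ with $4^a27^b\leq\omega$, Lemma~\ref{lemma:finetti} gives
\[
\frac{N\lambda}{4^a27^b}=N\int A^aQ^b\,d\nu\in\ZZ_{>0}.
\]
Taking $b=1$ and $a$ maximal shows that $N\lambda$ is a positive integer divisible by a power of $4$ greater than $\omega/108$. Taking $a=1$ and $b$ maximal shows that it is also divisible by a power of $27$ greater than $\omega/108$. Hence $N\geq N\lambda>\omega^2/108^2$. For large $\omega$, this contradicts $N\leq\omega^{1.06}$.
\end{proof}

The two exponents we have obtained do not match, and we have not tried to optimize either.

\begin{problem}
What is the infimum of the numbers $\gamma$ such that $\codeg P=O(\omega^\gamma)$ for all hierarchical models? By Proposition~\ref{prop:upper} and Theorem~\ref{thm:codegree}, it lies between $1.06$ and $\log_58$.
\end{problem}

For graphs, Proposition~\ref{prop:upper} and Example~\ref{ex:graph} leave a narrower range.

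\begin{problem}
What is the supremum of $(\codeg P)/\omega$ over all models in which $\Delta$ is a graph? It is greater than $1$ and at most $4$.
\end{problem}

Finally, Proposition~\ref{prop:reduction} shows that Gorenstein hierarchical models are normal. Its proof uses that the canonical module of $R$ has a single generator, and so it does not answer the following question.

\begin{problem}
Is every hierarchical model with a Cohen--Macaulay toric ring normal?
\end{problem}

\end{document}
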